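\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\tal}{\tilde\alpha}
\newcommand{\tY}{\widetilde Y}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathbb B}
\newcommand{\Pj}{\mathbb P}
\newcommand{\lb}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\bM}{\mathbf M}
\newcommand{\bS}{\mathbf S}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bI}{\mathbf I}
\newcommand{\bU}{\mathbf U}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Standard monomials and Borel orbit closures]{Standard monomials and Borel orbit closures in a complete symmetric variety}
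\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Complete symmetric variety, Borel orbit, standard monomial theory, LS path, canonical basis}

\begin{document}

\begin{abstract}
Let $X$ be a complete symmetric variety in characteristic zero. For every Borel orbit closure in $X$ and every globally generated line bundle on $X$, we give a basis, indexed by LS paths, of the sections over the normalization. If the orbit closure is multiplicity free, the basis can be taken to consist of standard monomials. We then prove that the ring of sections of $X$ has a basis compatible with all Borel orbit closures at once if and only if the open orbit contains a single closed Borel orbit. This gives a standard monomial theory for every Borel orbit closure in the variety of complete quadrics.
\end{abstract}

\maketitle

\section*{Introduction}

This paper extends the standard monomial theory of a complete symmetric variety from the closures of the $G$ orbits to the closures of the orbits of a Borel subgroup $B$.

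Let $X$ be the wonderful compactification \cite{CP} of an adjoint symmetric variety $G/H$, and let
$$
A=\bigoplus_{\la\in\Pic(X)}H^0(X,\lb_\la)
$$
be its ring of sections. Chiriv\`\i\ and Maffei \cite{CM} found a basis of $A$ made of monomials in the equations $s_1,\dots,s_\ell$ of the boundary divisors and in sections $x_\pi$ indexed by Lakshmibai--Seshadri paths (LS paths). These monomials satisfy straightening relations, and a subset of them restricts to a basis on each $G$ orbit closure. On a flag variety, however, standard monomials do more: they restrict to bases on the Schubert varieties. The analogues of the Schubert varieties in $X$ are the $B$ orbit closures.

These are understood for the compactification of a group, where Brion and Polo \cite{BP} described the sections over large Schubert varieties and Appel \cite{A} adapted standard monomials to all Borel orbit closures. The theory of \cite{CM} was extended to wonderful varieties in \cite{BCGM}, and Bao and Song \cite{BS1,BS2} constructed dual canonical bases for symmetric varieties and their embeddings. In these works the subvarieties considered are $G$ stable. Outside the group case a $B$ orbit closure may be non normal, and its intersection with the closed orbit, or with another $B$ orbit closure, may be non reduced (see \cite{B1} and the introduction of \cite{BS3}). Brion \cite{B1} isolated the class of multiplicity free orbit closures, whose geometry is close to that of Schubert varieties.

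Our first result has no hypothesis on $X$ or on the $B$ orbit closure $Y$. For dominant $\la$, the sections of $\lb_\la$ over the normalization of $Y$ have a basis indexed by LS paths. A path occurs exactly when a certain extremal section, attached to its final direction, is a non zero \emph{square} on $Y$ (Theorem \ref{tpath}). In particular paths whose shape is not in $\Pic(X)$ are needed. They disappear when $Y$ is multiplicity free, and then we get a basis of standard monomials.

Next we ask for one basis of $A$ such that the ideal of every $B$ orbit closure is spanned by a subset of it. We show that it exists if and only if $G/H$ has a single closed $B$ orbit (Theorem \ref{tclass}). The irreducible cases are the groups and the symmetric varieties with restricted root system of type $\mathsf A$. They include the complete quadrics, where all the pathologies above occur. In these cases every $B$ orbit closure has a standard monomial theory, governed by the root operators (Theorem \ref{tsmt}).

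Section \ref{sprel} fixes the notation and recalls the results we use. In Section \ref{spath} we obtain the path basis from van der Kallen's theory of $B$ modules. In Section \ref{sbased} we construct some based modules for the quantum group and apply to them Kashiwara's argument for Demazure modules. Section \ref{ssmt} contains the classification and the standard monomial theory, and ends with what remains open.

\section{Preliminary Results}\label{sprel}

The base field $\Bbbk$ is algebraically closed of characteristic zero. Let $G$ be a simply connected semisimple group with an involution $\si$, and let $H$ be the preimage of the fixed subgroup of $\si$ in the adjoint group. Let $X$ be the wonderful compactification of $G/H$, with boundary divisors $S_1,\dots,S_\ell$ and $G$ orbit closures $X_I=\bigcap_{i\in I}S_i$.

We choose a maximal torus $T$ as in \cite{CM}. To avoid dual modules, our positive roots are the opposite of those used there. Let $B$ be the corresponding Borel subgroup, $\Delta$ the set of simple roots, $W$ the Weyl group and $V(\mu)$ the simple module of highest weight $\mu$. The simple restricted roots $\tal_1,\dots,\tal_\ell$ are a basis of $(1-\si)\Z\Delta$. We write $\mu\leq_\si\la$ if $\la-\mu=\sum n_i\tal_i$ with integers $n_i\geq0$. In that case $s^{\la-\mu}=\prod s_i^{n_i}$, where $s_i$ is the invariant section with divisor $S_i$.

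\begin{proposition}[\cite{CP}, \cite{CM}]\label{psections}
The group $\Pic(X)$ is a lattice of weights, and $s_i$ has degree $\tal_i$. The dominant elements are the globally generated line bundles. They form a free monoid $\Pic^+(X)$, with basis $\theta_1,\dots,\theta_r$. We have
$$
A_\la=H^0(X,\lb_\la)=\bigoplus_{\mu\leq_\si\la,\ \mu\text{ dominant}}s^{\la-\mu}V(\mu),
$$
and $H^0(X_I,\lb_\la)$ is the part of degree $\la$ of $A/(s_i:i\in I)$.
\end{proposition}

For $\mu\in\Pic^+(X)$ and $\nu\in W\mu$, the \emph{extremal section} $\xi_\nu\in A_\mu$ is the vector of weight $\nu$, unique up to a scalar. For an irreducible closed $Y\subset X$, let $I(Y)\subset A$ be its homogeneous prime ideal.

Given $I$, choose a dominant cocharacter $\ga$ of $T$ that is non zero exactly on the simple roots $\al$ with $\al-\si(\al)\in\{\tal_i:i\in I\}$. Let $L$ be its centralizer, and let $P\supset B$ and $P^-$ be the opposite parabolic subgroups with Levi subgroup $L$.

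\begin{proposition}[\cite{CP}, \S\S2 and 5]\label{pfibre}
The variety $X_I$ fibres equivariantly over $G/P^-$. The radical of $P^-$ acts trivially on the fibre $F$ over the base point, and $F$ is a complete symmetric variety for $L$. Moreover $F$ is a component of $X^\ga$, and the set $X^\circ$ of points $x$ such that $\rho(x)=\lim_{t\to0}\ga(t)x$ lies in $F$ is open.
\end{proposition}

By the theorem of Bia\l ynicki-Birula, $\rho:X^\circ\to F$ is a $P$ equivariant bundle of affine spaces. Near any point of $F$, the bundle $\lb_\la$ is trivialized by a $\ga$ eigensection of weight $\langle\la,\ga\rangle$. This number bounds from above the $\ga$ weights of $A_\la$.

Let $u=w_0w_L$, where $w_0$ and $w_L$ are the longest elements for $G$ and $L$. Then $F'=uF$ is the $B$ stable fibre. The group $B$ acts on it through the Borel subgroup $u(B\cap L)u^{-1}$ of the standard Levi subgroup $L'=uLu^{-1}$.

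Let $P_\al\supset B$ be the minimal parabolic subgroup of a simple root $\al$. A \emph{sweep} of a $B$ orbit closure $Y$ is a variety $P_{\al_1}\cdots P_{\al_k}Y$ with $k\geq0$.

\begin{proposition}[\cite{RS}]\label{prs}
The group $B$ has finitely many orbits in $G/H$, and the closure of each is a sweep of a closed one. An orbit $By$ is closed if and only if $B$ is stable under the conjugate $\si_y$ of $\si$ attached to $y$. In that case $B\cap G_y^0$ is a Borel subgroup of $G_y^0$.
\end{proposition}

By the Bruhat decomposition of $G/P^-$, a $B$ orbit in $X_I$ has the form $BwO$, with $O$ a $B$ orbit in $F'$ and $w$ minimal in $wW_{L'}$. Using a reduced word for $w$, and then Proposition \ref{prs} for $L'$, we get the following.

\begin{lemma}\label{lsweep}
The group $B$ has finitely many orbits in $X$. Every $B$ orbit closure $Y$ with $GY=X_I$ is a sweep of the closure of a closed $B$ orbit of the open $L'$ orbit of $F'$.
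\end{lemma}

We pass to $B$ modules. Let $\B(\mu)$ be the set of LS paths of shape $\mu$ \cite{L}. We identify it with the crystal of $V(\mu)$, and denote the dual canonical basis of $V(\mu)$ by $p_\pi$, $\pi\in\B(\mu)$. The vector $p_\pi$ has weight $\pi(1)$. Let $d(\pi)\in W\mu$ be the direction of the last segment of $\pi$.

For $\nu\in W\mu$, let $D(\nu)\subset V(\mu)$ be the Demazure module generated under $B$ by a vector $v_\nu$ of weight $\nu$. Suppose that $\Xi\subset W\mu$ contains, together with $\nu$, all the extremal weights of $D(\nu)$. By \cite{K2} and \cite{L}, the $p_\pi$ with $d(\pi)\in\Xi$ span a $B$ submodule $V_\Xi$, the space of sections vanishing on a union of Schubert varieties. The subquotient with basis $\{p_\pi:d(\pi)=\nu\}$ is the \emph{minimal relative Schubert module} $Q(\nu)$. Its socle is the line of weight $\nu$.

We call a $B$ module \emph{filtered} if it has an exhaustive increasing filtration with quotients of the form $Q(\nu)$. Thus $G$ modules of countable dimension are filtered.

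\begin{proposition}[\cite{V1}, \cite{V2}]\label{pvdk}
Let $M$ be a rational $B$ module of countable dimension.\\
\emph{1)} $M$ is filtered if and only if $\Ext^1_B(D(\nu),M)=0$ for all $\nu$.\\
\emph{2)} There is a linear order on the weights, refining the order by length, with the following property. Let $M_{\leq\nu}$ and $M_{<\nu}$ be the largest submodules with weights $\leq\nu$ and $<\nu$. If $M$ is filtered, then $M_{\leq\nu}/M_{<\nu}\simeq Q(\nu)\otimes\Hom_B(D(\nu),M)$, naturally in $M$.\\
\emph{3)} If $M$ is filtered, so is $\Ind_B^{P_\al}M$.
\end{proposition}

Finally, a \emph{lifting} is a choice of sections $x_\pi\in A_\mu$ restricting to $p_\pi$ on the closed $G$ orbit, for all $\mu\in\Pic^+(X)$ and $\pi\in\B(\mu)$. By Proposition \ref{psections} the elements $s^\be x_\pi$ form a basis of $A$. The lifting is \emph{compatible} with $Y$ if $I(Y)$ is spanned by a subset of this basis.

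\section{A Path Basis for the Normalized Orbit Closures}\label{spath}

In this section $\la\in\Pic^+(X)$, and $\tY$ denotes the normalization of a $B$ orbit closure $Y$. We need two lemmas about closed orbits. The use of general translates of Schubert varieties in the first one is borrowed from \cite{B2}.

\begin{lemma}\label{lvanish}
Let $By$ be closed in $G/H$, and put $K=G_y^0$ and $B_K=B\cap K$. Then the vector bundle on $K/B_K$ with fibre $D(\nu)^*$ has no higher cohomology.
\end{lemma}

\begin{proof}
For a word $\mathbf w=(\al_1,\dots,\al_k)$ in the simple roots, let $Z_{\mathbf w}$ be the smooth projective variety of sequences $(z_0,\dots,z_k)$ in $G/B$ such that $z_0\in K/B_K$ and $z_{j-1},z_j$ have the same image in $G/P_{\al_j}$. Let $f_{\mathbf w}:Z_{\mathbf w}\to G/B$ be the last projection.

We claim that every irreducible component of a fibre of $f_{\mathbf w}$ is unirational. Split the fibre into finitely many pieces according to the $K$ orbits of the $z_j$. Fix a point $(z_j)$ of one piece, and let $K_j$ be the stabilizer in $K$ of the image of $z_j$ in $G/P_{\al_j}$. Two $K$ conjugate points lying over this image are conjugate under $K_j$. Hence the piece is the image of $K_k\times\dots\times K_1$ under
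$$
(h_k,\dots,h_1)\mapsto(h_k\cdots h_1z_0,\ h_k\cdots h_2z_1,\ \dots,\ h_kz_{k-1},\ z_k).
$$
The components of a linear algebraic group are rational, so the claim follows.

Let $S$ be a Schubert variety and $S'\to S$ a Bott--Samelson resolution; the derived direct image of $\cO_{S'}$ is $\cO_S$. For general $g\in G$, the map $gS'\to G/B$ is transversal to $f_{\mathbf w}$ by Kleiman's theorem. The fibre product $\Phi$ is then smooth, and base change gives
$$
R\Gamma(Z_{\mathbf w},Lf_{\mathbf w}^*\cO_{gS})=R\Gamma(\Phi,\cO_\Phi).
$$
Now $\Phi$ is the fibre over $gB$ of the map $f_{\mathbf w'}$ of a longer word. By the claim this complex is concentrated in degree zero.

By the theorem of Littelmann and Seshadri \cite{LS}, a globally generated line bundle $\mathcal N$ on $G/B$ has a finite filtration whose quotients are structure sheaves of Schubert varieties. Translating it by a general $g$, we get $H^i(Z_{\mathbf w},f_{\mathbf w}^*\mathcal N)=0$ for $i>0$.

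For a suitable $\mathcal N$ and a suitable reduced word $\mathbf w$, the derived direct image of $f_{\mathbf w}^*\mathcal N$ on $K/B_K$ is the bundle with fibre $D(\nu)^*$. This proves the lemma.
\end{proof}

\begin{lemma}\label{lclosed}
Let $Y$ be the closure in $X$ of a closed orbit $By\subset G/H$. Then $H^0(\tY,\lb_\la)$ is filtered, and its weights lie in the convex hull $C$ of $W\la$.
\end{lemma}

\begin{proof}
Let $M=H^0(By,\lb_\la)$. It is a direct summand of $\Ind_{B_K}^B\chi$ for a character $\chi$ of $K$. Since $B/B_K$ is affine,
$$
\Ext_B^i(D(\nu),\Ind_{B_K}^B\chi)=H^i(B_K,D(\nu)^*\otimes\chi).
$$
This is finite dimensional for $i=0$. It vanishes for $i>0$ by Lemma \ref{lvanish}, as $K$ is reductive. So $M$ is filtered, with finite multiplicities.

Let $M_C$ be the largest submodule of $M$ with weights in $C$. We show that it is filtered. Suppose $\Ext^1_B(Q(\nu),Q(\nu'))\neq0$, and let $E$ be the injective hull of $Q(\nu')$, which is filtered. Some weight $\kappa$ of $Q(\nu)$ occurs in the socle of $E/Q(\nu')$, so $Q(\kappa)$ occurs in $E$. Thus $\Hom_B(D(\kappa),E)\neq0$, that is, $\nu'$ is a weight of $D(\kappa)$. It follows that $\nu'$ lies in the convex hull of $W\nu$. We may therefore rearrange the filtration of $M$ so that the $Q(\nu)$ with $\nu\in C$ come first. The socle of the remaining quotient has no weight in $C$, so these first terms make up $M_C$.

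It remains to prove that $H^0(\tY,\lb_\la)=M_C$. Since $\lb_\la$ is globally generated, a non zero section $f$ over $\tY$ of weight $\nu$ satisfies an equation $f^n+\sum a_if^{n-i}=0$, with $a_i\in A_{i\la}$ of weight $i\nu$. Some $a_i$ is non zero, so $\nu\in C$.

Conversely, suppose that $f\in M_C$ has a pole along a prime divisor $D\subset\tY$. This divisor has a dense $B$ orbit. Along this orbit $\tY$ and $D$ are smooth, and $D$ is the only component of $\tY\setminus By$. The orbit contains a point $e$ lying over $wF$, for some $w\in W$ and some $I\neq\emptyset$. Replacing $f$ by a $B$ translate, we may assume that $f$ tends to infinity at $e$.

The cocharacter $\eta=w\ga$ fixes $e$. For $i\in I$, the divisor $S_i$ has a local equation of $\eta$ weight $-\langle\tal_i,\ga\rangle<0$, and near $e$ this equation vanishes exactly on $D$. So $\eta$ has positive weight on the normal line to $D$ at $e$. Hence there is a point $z\in By$ with $\lim_{t\to0}\eta(t)z=e$.

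Trivialize $\lb_\la$ near $e$ by an eigensection $g$ of $\eta$ weight $\langle\la,\ga\rangle$. This number is the maximum of $\eta$ on $C$, so $f/g$ is a sum of eigenfunctions of weights $\leq0$. Then $(f/g)(\eta(t)z)$ is a polynomial in $t$, a contradiction.
\end{proof}

Let $N_Y(\la)$ be the set of weights $\nu$ with the following two properties, where $\mu$ is the dominant element of $W\nu$:
\begin{itemize}
\item[(i)] $2\mu\leq_\si2\la$;
\item[(ii)] the pull back of $s^{2\la-2\mu}\xi_{2\nu}$ to $\tY$ is the square of a non zero section of $\lb_\la$.
\end{itemize}
By normality, it is the same to ask in (ii) for the square of a non zero rational section on $Y$.

\begin{theorem}\label{tpath}
Let $X$ be any complete symmetric variety, $Y$ any $B$ orbit closure in $X$, and $\la\in\Pic^+(X)$. Then $H^0(\tY,\lb_\la)$ has a $B$ stable filtration whose quotients are the $Q(\nu)$ with $\nu\in N_Y(\la)$, each taken once. In particular it has a basis indexed by the LS paths $\pi$ with $d(\pi)\in N_Y(\la)$, and its character is
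$$
\sum_{\pi\,:\,d(\pi)\in N_Y(\la)}e^{\pi(1)}.
$$
\end{theorem}

\begin{proof}
We first show that $M=H^0(\tY,\lb_\la)$ is filtered. Suppose that $Y$ is the closure of a closed $B$ orbit of the open orbit of $F'$. By Lemma \ref{lclosed} for $L'$, the module $M$ has a filtration by minimal relative Schubert modules of $L'$, whose indices $\nu$ lie in the convex hull of $W_{L'}w_0\la$. The $L'$ antidominant conjugate of such a $\nu$ is $w_0\la$ plus a non negative combination of simple roots of $L'$, so it is antidominant for $G$. Hence the Schubert variety attached to $\nu$ is the same for $L'$ and for $G$, and so is $Q(\nu)$.

If $P_\al Y\neq Y$, the map from $P_\al\times^B\tY$ to the normalization of $P_\al Y$ is proper and generically finite. By means of the trace, the sections over the latter form a direct summand of $\Ind_B^{P_\al}M$. Proposition \ref{pvdk} and Lemma \ref{lsweep} now show that $M$ is filtered for every $Y$.

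We compute the multiplicities. Let $\mu$ be dominant, let $\nu\in W\mu$, and let $S$ be the closure of $B[v_\nu]$ in the closed orbit $\mathcal F$ of $\Pj(V(\mu))$. An element $\varphi\neq0$ of $\Hom_B(D(\nu),M)$ is a $B$ invariant section of $\cO(1)\boxtimes\lb_\la$ on $S\times\tY$. Equivalently, it is a $G$ invariant section on the complete variety $G\times^B(S\times\tY)$, which maps to $\mathcal F\times X$. By global generation and the Reynolds operator, $\varphi$ is integral over
$$
\bigoplus_{n\geq0}\bigl(V(n\mu)^*\otimes A_{n\la}\bigr)^G.
$$
The part of degree $n$ of this domain is zero unless $n\mu\leq_\si n\la$. In that case it is spanned by an element $a_n$ with $a_n(v_\nu,\cdot)=s^{n\la-n\mu}\xi_{n\nu}$.

So $n\mu\leq_\si n\la$ for some $n>0$, and $\si(\la-\mu)=\mu-\la$. The action of the centre of $G$ shows that $\la-\mu\in\Z\Delta$. Therefore $2(\la-\mu)\in(1-\si)\Z\Delta$, and $2\mu\leq_\si2\la$. Each $a_n^2$ is proportional to $a_2^n$, so the integral equation shows that $\varphi^2$ is a constant multiple of $a_2$. Hence $\Hom_B(D(\nu),M)$ has dimension at most one. Evaluating $\varphi$ at $v_\nu$, we see that $\nu\in N_Y(\la)$.

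Conversely, let $\nu\in N_Y(\la)$ and let $f$ be the square root in (ii). It is an eigenvector of weight $\nu$ for the stabilizer of $[v_\nu]$ in $B$, which is connected. Thus $\varphi(bv_\nu,\cdot)=bf$ defines a $B$ invariant section on $B[v_\nu]\times\tY$. Its square is $a_2$, so it extends to the normal variety $S\times\tY$. Proposition \ref{pvdk} concludes the proof.
\end{proof}

For example, let $X$ be the variety of complete conics, with $A_\la$ spanned by the entries $y_{ab}$ of a symmetric $3\times3$ matrix. Let $Y$ be the strict transform of $\{y_{11}=y_{12}=0\}$. The sections to be tested are the $y_{aa}^2$ and the principal minors of order two. Those that are non zero squares on $Y$ are $y_{22}^2$, $y_{33}^2$ and $y_{13}^2-y_{11}y_{33}$. They account respectively for $\{y_{22},y_{23}\}$, $\{y_{33}\}$ and $\{y_{13}\}$. The last section corresponds to a path whose shape is not in $\Pic(X)$.

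Following \cite{B1}, we call $Y$ \emph{multiplicity free} if $P_\al\times^BY'\to P_\al Y'$ is birational for every sweep $Y'$ of $Y$ and every $\al$ with $P_\al Y'\neq Y'$. Examples are the $G$ orbit closures, the Schubert varieties of the closed orbit, and all orbit closures in the group case.

\begin{proposition}\label{pfree}
Let $Y$ be multiplicity free. Then $A_\la\to H^0(\tY,\lb_\la)$ is surjective for all dominant $\la$. Moreover there is a lifting compatible with $Y$, for which $x_\pi\in I(Y)$ if and only if $\xi_{d(\pi)}\in I(Y)$.
\end{proposition}

\begin{proof}
Let $\nu\in N_Y(\la)$, with dominant conjugate $\mu$. We claim that $\mu\leq_\si\la$. Put $a_\nu=s^{2\la-2\mu}\xi_{2\nu}$, and let $r_\al$ be the reflection in a simple root $\al$.

If $\langle\nu,\al^\vee\rangle<0$, then $r_\al\nu\in N_{P_\al Y}(\la)$. This is clear if $P_\al Y=Y$. Otherwise it holds because $U_\al\times r_\al Y\to P_\al Y$ is birational and $a_{r_\al\nu}$ is invariant under the root subgroup $U_\al$. So we may assume $\nu=\mu$.

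Now let $P_\al Y\neq Y$, put $m=\langle\mu,\al^\vee\rangle$, and let $y$ be in the dense orbit of $Y$. The map $p\mapsto(p^{-1}a_\mu)(y)$ is a form of degree $2m$ on the line $B\backslash P_\al$, non zero at the base point. The stabilizer of $y$ in $P_\al$ has finitely many orbits on this line, so at most two points have a finite orbit. The base point is one of them, hence the form has at most one zero. In a coordinate $t$ on $U_{-\al}$ it is therefore
$$
a_\mu(y)\,(1+c(y)t)^{2m}.
$$
Since $U_{-\al}\times Y\to P_\al Y$ is birational, $\mu\in N_{P_\al Y}(\la)$. Repeating this we reach $GY=X_I$. The square root of $a_\mu$ is then a highest weight vector of $H^0(X_I,\lb_\la)$, and Proposition \ref{psections} gives the claim.

By the claim and Theorem \ref{tpath}, the map $A_\la\to H^0(\tY,\lb_\la)$ is surjective on every $\Hom_B(D(\nu),\cdot)$. By 2) of Proposition \ref{pvdk} it is surjective. Its kernel $I(Y)_\la$ is filtered by the $Q(\nu)$ with $\nu\in W\mu$, $\mu\leq_\si\la$ dominant, and $s^{\la-\mu}\xi_\nu\in I(Y)$.

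Take $\la=\mu$, and let $\Xi=\{\nu\in W\mu:\xi_\nu\in I(Y)\}$. The image of $I(Y)_\mu$ in $V(\mu)$ is filtered by the $Q(\nu)$ with $\nu\in\Xi$. It lies in $V_\Xi$, because the weights of the socle of $V(\mu)/V_\Xi$ belong to $W\mu\setminus\Xi$. So it equals $V_\Xi$, and we can choose $x_\pi\in I(Y)$ exactly when $d(\pi)\in\Xi$. Counting dimensions, this lifting is compatible with $Y$ in dominant degrees.

In any other degree, a relation modulo $I(Y)$ among the $s^\be x_\pi\notin I(Y)$ can be multiplied by $\xi_{w_0\kappa}$, with $\kappa$ large. This section does not vanish at the $B$ fixed point, which lies in $Y$ and in every Schubert variety. So multiplication by it is injective on the sections over any union of Schubert varieties. Looking at the terms with minimal $\be$, the relation stays non trivial and now has dominant degree, which is impossible.
\end{proof}

\section{Based Modules}\label{sbased}

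Let $\bU$ be the quantized enveloping algebra of $G$ over $\Q(q)$, with coproduct
$$
E_i\mapsto E_i\otimes1+K_i\otimes E_i,\qquad F_i\mapsto F_i\otimes K_i^{-1}+1\otimes F_i.
$$
Let $\bU_i$ be the subalgebra of rank one attached to a simple root $\al_i$. A \emph{based module} is a finite dimensional module with a basis of weight vectors such that:
\begin{itemize}
\item[(a)] its $\Z[q^{\pm1}]$ span is stable under the divided powers;
\item[(b)] the antilinear involution fixing it commutes with the $E_i$ and $F_i$;
\item[(c)] it defines an upper crystal base at $q=0$, in the sense of \cite{K1}.
\end{itemize}
These are the duals of the based modules of \cite[Chapter 27]{Lu}, the dual being taken with the antiautomorphism that exchanges $E_i$ and $F_i$. Setting $q=1$ gives a $G$ module with a basis. We use the following result both for $\bU$ and for $\bU_i$.

\begin{proposition}[\cite{Lu}, 27.1 and 27.2]\label{plusztig}
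In a based module, the sum of the isotypic components of highest weight $\leq\mu$, or $<\mu$, is spanned by basis vectors and is a based module. The quotient of these two submodules is a sum of copies of the simple module of highest weight $\mu$ with its dual canonical basis.
\end{proposition}

The next lemma is Kashiwara's argument in \cite[\S3.1]{K2}.

\begin{lemma}\label{lstring}
Let $\bI$ be a subspace of a based module $\bM$, spanned by basis vectors and stable under all the $E_j$. Let $\bI'$ be the span of the $i$ strings of the crystal that are contained in $\bI$. Then $\bI'$ is stable under all the $E_j$, and it is the largest $\bU_i$ submodule of $\bI$. The last assertion also holds at $q=1$.
\end{lemma}

\begin{proof}
The annihilator $N\subset\bM^*$ of $\bI$ is spanned by basis vectors and stable under the $F_j$. Let $N_l$ be the span of the $i$ strings that meet $N$ and have highest weight $\geq l$. We show by descending induction that $N_l$ is a $\bU_i$ submodule contained in $\bU_iN$.

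Let $b$ be the lowest element of such a string, of weight $-l$. For any basis vector $b'$, the next element of its string occurs in $F_ib'$. Hence $b\in N$. The vector $F_ib\in N$ has weight $-l-2$, so it lies in $N_{l+1}$. In $\bM^*/N_{l+1}$, the vectors $E_i^{(k)}b$ are integral, fixed by the involution, and congruent at $q=0$ to the elements of the string of $b$. So they are these elements, and the induction is complete.

Thus $N_0=\sum_kE_i^{(k)}N$, and the same holds at $q=1$. This space is stable under all the $F_j$, and its annihilator is $\bI'$.
\end{proof}

A \emph{model} of degree $\la$ is a based module $\bM$ with an isomorphism between its specialization and $A_\la$. We say that $Y$ is \emph{based} in $\bM$ if $I(Y)_\la$ is spanned by basis vectors whose span $\bI(Y)\subset\bM$ is stable under all the $E_j$.

\begin{proposition}\label{pall}
If the closures of the closed $B$ orbits of $G/H$ are based in $\bM$, then so are all $B$ orbit closures in $X$.
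\end{proposition}

\begin{proof}
The ideal $I(P_\al Y)$ is the largest $P_\al$ submodule of $I(Y)$. By Lemma \ref{lstring}, sweeps of based varieties are based. This settles the orbit closures meeting $G/H$. By Lemma \ref{lsweep} it remains to treat $uZ$, where $Z\subset F$ is a $B\cap L$ orbit closure meeting the open orbit of $F$.

The closure $Y$ of $\rho^{-1}(Z)$ is irreducible, $B$ stable and meets $G/H$, so it is based. Let $\bM_0$ be the $\ga$ eigenspace of weight $\langle\la,\ga\rangle$. Sections of any other $\ga$ weight vanish on $F$. A section of weight $\langle\la,\ga\rangle$ becomes a $\ga$ invariant function in the trivializations of Section \ref{sprel}. So it vanishes on $Z$ if and only if it vanishes on $Y$. Hence $I(uZ)_\la$ is the specialization of
$$
T_u(\bI(Y)\cap\bM_0)\oplus\bM_1,
$$
where $T_u$ is Lusztig's braid operator and $\bM_1$ is the sum of the eigenspaces of $u\ga$ other than $T_u\bM_0$.

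Apply $T_u$ one simple reflection at a time. Before the step $T_i$ we are in the top eigenspace of a conjugate of $\ga$ that is positive on $\al_i$, so $E_i$ kills this eigenspace. If $b$ is a basis vector in it, of $i$ weight $l$, then $T_ib$ is $F_i^{(l)}b$ up to a sign and a power of $q$. By (a), (b) and (c), $F_i^{(l)}b$ is a basis vector. So the displayed space is spanned by basis vectors.

Finally $u\ga$ is antidominant, so $E_j\bM\subset\bM_1$ if $\al_j$ is not a root of $L'$. The remaining $E_j$ are the conjugates under $T_u$ of the generators $E_i$ of $L$ (\cite[8.20]{J}), and they preserve both summands.
\end{proof}

We now construct models for the symmetric varieties
\begin{equation}\label{elist}
SL_n/SO_n,\qquad SL_{2n}/Sp_{2n},\qquad SO_n/SO_{n-1},\qquad E_6/F_4,
\end{equation}
named here up to isogeny. Let $J=V(\theta)$ be respectively $S^2\Bbbk^n$, $\Lambda^2\Bbbk^{2n}$, $\Bbbk^n$ and the module of dimension $27$. In each case $G/H$ is the complement in $\Pj(J^*)$ of the zero set of a $G$ invariant form, and $X\to\Pj(J^*)$ is birational. Hence $A_{m\theta}=S^mJ$.

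The module $J$ is also the abelian nilradical of a parabolic subalgebra, in type $\mathsf C_n$, $\mathsf D_{2n}$, $\mathfrak{so}_{n+2}$ and $\mathsf E_7$ respectively. So its weights have multiplicity one and can be viewed as roots of the larger algebra. Those of the same length are conjugate under $W$.

\begin{proposition}[\cite{Z}, Main Theorem 5.6, and \cite{LeS}]\label{pcell}
There is a graded $\bU$ module algebra $\bS$, whose part $\bJ$ of degree one is the simple module of highest weight $\theta$, with the following property. Number the dual canonical basis $y_1,\dots,y_N$ of $\bJ$ in any increasing order refining the dominance order of the roots $\be_1,\dots,\be_N$. Then the monomials $y^z=y_1^{z_1}\cdots y_N^{z_N}$ form a basis of $\bS$, and for $a<b$
\begin{equation}\label{els}
y_by_a-q^{\pm(\be_a,\be_b)}y_ay_b\in\operatorname{span}\{y_cy_d:a<c\leq d<b\}.
\end{equation}
\end{proposition}

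Here $\bS$ is the quantum Schubert cell of the nilradical, and the orders are those given by reduced words. Incomparable roots are orthogonal and are adjacent in some such order, so their variables commute. Thus the monomials $y^z$ do not depend on the order.

The basis we need is not the usual dual canonical basis of the cell. It is defined by the involution that $\bS$ inherits from the tensor algebra of $\bJ$. The quasiparabolic Hecke modules of \cite{RV} suggested this choice. We have not compared the result with the basis of \cite{BS1}.

\begin{lemma}\label{lcrystal}
The monomials define an upper crystal base of $\bS$. Their $\Z[q^{\pm1}]$ span $\bS_\Z$ is a subring, is stable under the divided powers, and specializes to the symmetric algebra of $J$.
\end{lemma}

\begin{proof}
Fix $i$, and order the roots by a general linear form that is positive on $\Delta$ and very small on $\al_i$. The $\al_i$ strings, which have at most three elements, are then intervals. By \eqref{els}, the $\bU_i$ module $\bS$ with its monomials is the tensor product of the subalgebras generated by the strings. By the tensor product theorem for crystal bases, it suffices to prove the first assertion for one string. Write $q$ for $q_i$. A string with one element gives a trivial module.

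For a string $x$, $y=F_ix$, the quadratic relations form a submodule of dimension one, so $xy=qyx$. Then $F_i(y^bx^a)=[a]y^{b+1}x^{a-1}$, and the monomials of each degree are the dual canonical basis of a simple module.

For a string $x,y,z$, with $F_ix=[2]y$ and $F_iy=z$, the relations form a submodule of dimension three. They are therefore
$$
xy=q^2yx,\qquad yz=q^2zy,\qquad xz=zx+(q^2-1)[2]y^2.
$$
The element $\delta=y^2-qzx$ is invariant and commutes with $x$. For $m_{a,b,c}=z^cy^bx^a$ we find
\begin{align*}
F_im_{a,b,c}&=q^{b-1-2a}[b]\,m_{a,b-1,c+1}+[2a]\,m_{a-1,b+1,c},\\
m_{a,b,c}\,\delta&=m_{a,b+2,c}-q^{2b+1}m_{a+1,b,c+1}.
\end{align*}
The dual canonical basis of the module generated by $x^n$ is given by $g_0=x^n$ and $g_{j+1}=F_ig_j/[2n-j]$. Every monomial in $g_j$ has $2a+b=2n-j$. After division by $[2a+b]$, the two coefficients in the first formula, when non zero, have lowest terms $q^{b-1}$ and $q^b$. By induction, $g_j$ is congruent at $q=0$ to the monomial of its weight with $b\in\{0,1\}$. By the second formula the elements $g_j\delta^k$, for all $n$, $j$ and $k$, reduce bijectively to the monomials. This proves the first assertion.

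All the relations just written have coefficients in $\Z[q^{\pm1}]$. So the monomial span of each string is a ring stable under the divided powers of $\bU_i$. Hence $\bS_\Z$ is stable under all the divided powers.

Let $\bJ_\Z=\bJ\cap\bS_\Z$, and consider the set of elements of $\bJ_\Z\otimes\bJ_\Z$ whose product is in $\bS_\Z$. It is stable under the divided powers, and it contains $\bJ_\Z\otimes y_N$ and $y_1\otimes\bJ_\Z$. The vector of any long root is obtained by divided powers both from $y_1$ and from $y_N$. So the set contains $y_a\otimes y_b$ whenever $\be_a$ or $\be_b$ is long. If $\be_c$ is the highest short root, all roots above it are long, so the set contains $\bJ_\Z\otimes y_c$. The vectors of the other short roots are obtained from $y_c$ by divided powers. Thus the coefficients in \eqref{els} are in $\Z[q^{\pm1}]$, and $\bS_\Z$ is a ring.

At $q=1$, the part of degree two is a quotient of $J\otimes J$ with the character of $S^2J$. The module $J\otimes J$ is multiplicity free, because the weights of $J$ have multiplicity one. So the kernel is $\Lambda^2J$, and the last assertion follows.
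\end{proof}

\begin{proposition}\label{pjordan}
The part $\bS_m$ of degree $m$ has a basis making it a model of degree $m\theta$, in which all $B$ orbit closures are based.
\end{proposition}

\begin{proof}
The tensor powers of $\bJ$ carry Lusztig's antilinear involution $\psi$, which commutes with the $E_i$ and $F_i$ (\cite[27.3]{Lu}). It fixes the $y_a$ and satisfies $\psi(f\otimes g)=\Theta(\psi f\otimes\psi g)$. Here the quasi-$R$-matrix $\Theta$ is integral, and the terms of $\Theta-1$ raise the weight of the second factor.

By \eqref{els} the algebra $\bS$ is quadratic. Its relations form a submodule of the multiplicity free module $\bJ\otimes\bJ$, so they are stable under $\psi$. Hence $\psi$ descends to $\bS$, and it preserves $\bS_\Z$.

Put $\mathfrak a_a=\sum_{c>a}\bS y_c$. By \eqref{els}, this left ideal is spanned by the monomials containing some $y_c$ with $c>a$, and $\mathfrak a_ay_a\subset\mathfrak a_a$. For monomials of the same degree, write $z'>z$ if $z'_c>z_c$ at the largest index $c$ where they differ. If $y_a$ is the last variable of $y^z=fy_a$, then $\psi(y^z)\in\psi(f)y_a+\mathfrak a_a$. Induction on the degree gives
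$$
\psi(y^z)\in y^z+\sum_{z'>z}\Z[q^{\pm1}]\,y^{z'}.
$$
By \cite[24.2.1]{Lu} there is a unique $\psi$ invariant element $b_z\in y^z+\sum_{z'}q\Z[q]\,y^{z'}$, and only indices $z'>z$ occur in the sum. By uniqueness $b_z$ does not depend on the order of the variables. By Lemma \ref{lcrystal}, the $b_z$ of degree $m$ make $\bS_m$ a model.

Let $By\subset G/H$ be closed. We may choose $y$ so that $\si_y$ preserves $T$ as well as $B$. The sum $\eta$ of the positive coroots is then fixed by $\si_y$. So it fixes a vector $v\in J^*$ spanning $y$, since the invariant form is non zero at $v$. As $J^*=\Bbbk v\oplus\operatorname{Lie}(G)v$, the space $\Bbbk v+\operatorname{Lie}(B)v$ is the sum of the non negative eigenspaces of $\eta$. This sum is $B$ stable, so $By$ is dense in the corresponding linear subspace of $\Pj(J^*)$.

For a suitable order, the ideal of this subspace is the specialization of some $\mathfrak a_a$. The space $\mathfrak a_a$ is stable under the $E_j$. If it contains $y^z$, it contains every $y^{z'}$ with $z'>z$, so it is spanned by some of the $b_z$. Proposition \ref{pall} now applies.
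\end{proof}

\section{The Standard Monomial Theory}\label{ssmt}

We first determine when one basis serves for all the orbit closures.

\begin{theorem}\label{tclass}
For a complete symmetric variety $X$ the following are equivalent.\\
\emph{1)} There is a lifting compatible with every $B$ orbit closure.\\
\emph{2)} The vector space $A$ has a basis such that the ideal of every $B$ orbit closure is spanned by a subset of it.\\
\emph{3)} There is only one closed $B$ orbit in $G/H$.\\
\emph{4)} Every irreducible factor of $G/H$ is a group or appears in \eqref{elist}.
\end{theorem}

\begin{proof}
Clearly 1) implies 2).

Assume 2), and let $I_1,I_2$ be the ideals of the closures of two distinct closed $B$ orbits of $G/H$. Put $s=s_1\cdots s_\ell$. The ideals $I_1$, $I_2$ and $(s)=\bigcap I(S_i)$ are spanned by basis vectors, so
$$
(s)\cap(I_1+I_2)=(s)\cap I_1+(s)\cap I_2=s(I_1+I_2).
$$
Thus $s$ is not a zero divisor in the non zero ring $A/(I_1+I_2)$. But the two orbits are disjoint closed subsets of the affine variety $G/H$, so a power of $s$ lies in $I_1+I_2$. This contradiction proves 3).

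Assume 3). To prove 4) we may suppose $G$ simple. The centralizer of a maximal torus $T_H$ of $H$ is a maximal torus of $G$. The $\si$ stable Borel subgroups containing it are permuted simply transitively by the fixed subgroup $W^\si$ of its Weyl group. By Proposition \ref{prs} they are all conjugate under $H$, hence under $N_H(T_H)$. So $W^\si$ preserves the roots of $H$.

If $\si$ is inner, these roots form a proper closed $W$ stable subsystem, which must be empty or the set of long roots. By the classification of involutions this leaves only $SO_{2n+1}/SO_{2n}$ with $n\geq1$. If $\si$ is outer, the pairs missing from \eqref{elist} are $(\mathsf E_6,\mathsf C_4)$ and $(\mathsf D_{a+b+1},\mathsf B_a\times\mathsf B_b)$ with $a,b\geq1$ and $a+b\geq3$. Here $W^\si$ is the Weyl group of $\mathsf F_4$ or of $\mathsf B_{a+b}$, and it does not preserve the roots of $H$. This proves 4).

Assume 4). We claim that every degree $\la$ has a model in which the closed orbits of $G/H$ are based. If $\bM$ is such a model and $\mu\leq_\si\la$, Proposition \ref{plusztig} gives a based submodule specializing to $s^{\la-\mu}A_\mu$. It is such a model of degree $\mu$, since the ideals of the closed orbits are prime and contain no $s_i$. For the varieties \eqref{elist} every $\la$ satisfies $\la\leq_\si m\theta$ for some $m$, so the claim follows from Proposition \ref{pjordan}.

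For a group, $A_\la$ is a sum of Peter--Weyl components of the coordinate ring of the simply connected cover, indexed by a lower set of dominant weights. Its quantum analogue, with the basis dual to the canonical basis of the modified algebra $\dot\bU$, is a based module for the left and right actions together (\cite[\S7]{K1}, \cite{K3}, \cite[Chapter 29]{Lu}). The closed orbit is a Borel subgroup. Its ideal is the annihilator of the elements $b^+1_\zeta$, with $b^+$ in the canonical basis of $\bU^+$. These elements belong to the canonical basis of $\dot\bU$ (\cite[25.2.6]{Lu}), and their span is stable under multiplication by the $E_j$ on both sides. For a product we take the tensor product of the models. The claim is proved.

By Proposition \ref{pall}, all orbit closures are based in all these models. Fix one of degree $\mu$ for each $\mu\in\Pic^+(X)$. By Proposition \ref{plusztig}, its basis vectors outside the ideal $(s_1,\dots,s_\ell)$ are, up to a scalar, lifts $x_\pi$ of the $p_\pi$. This defines a lifting. Notice that $x_\pi\in I(Y)$ if and only if $p_\pi$ is in the image of $I(Y)_\mu$, a condition that does not depend on the model.

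Now take such a model of any degree $\la$. Its basis consists of elements $s^{\la-\mu}x'_\pi$, where $x'_\pi$ comes from the submodel of degree $\mu$. Since $I(Y)$ is prime, it contains $s^{\la-\mu}x'_\pi$ if and only if it contains $s^{\la-\mu}x_\pi$. So the number of elements $s^{\la-\mu}x_\pi$ in $I(Y)$ is $\dim I(Y)_\la$, and 1) follows.
\end{proof}

We pass from liftings to monomials. As in \cite{CM}, a \emph{formal monomial} of shape $\mu=\sum\theta_{h_j}$ is a string $\pi=\pi_1\cdots\pi_k$ with $\pi_j\in\B(\theta_{h_j})$ and $h_1\leq\dots\leq h_k$. It is \emph{standard} if the concatenation of the $\pi_j$ lies in the component of the highest path. The standard formal monomials of shape $\mu$ are thus identified with $\B(\mu)$.

For formal monomials of the same shape and weight, write $\eta\prec\pi$ if each of the partial sums $\sum_{j\leq n}(\eta_j(1)-\pi_j(1))$ is a sum of positive roots, and they are not all zero.

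\begin{lemma}\label{ltriang}
Let $\eta$ be a formal monomial of shape $\mu$. In $V(\mu)$ we have
$$
p_{\eta_1}\cdots p_{\eta_k}=c\,p_\eta+\sum_{\pi\text{ standard},\ \pi\succ\eta}c_\pi p_\pi,
$$
where $c\neq0$ if $\eta$ is standard, and the first term is absent otherwise.
\end{lemma}

\begin{proof}
Up to a scalar, the multiplication is dual to the inclusion of the highest component in a tensor product of simple modules. We order the factors so that the tensor product of crystals is the concatenation of paths. By \cite[27.1.7 and 27.3]{Lu}, the inclusion sends the canonical basis vector $\pi$ to the canonical basis vector of the tensor product indexed by $(\pi_1,\dots,\pi_k)$. This vector is $\pi_1\otimes\dots\otimes\pi_k$ plus a combination of tensors $\eta_1\otimes\dots\otimes\eta_k$ with $\eta\prec\pi$. Transposing gives the formula.
\end{proof}

For a $B$ orbit closure $Y$, let $\B_Y(\mu)$ be the set of $\pi\in\B(\mu)$ such that $p_\pi$ is not the restriction of an element of $I(Y)_\mu$. We call a monomial
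$$
s_1^{n_1}\cdots s_\ell^{n_\ell}\,x_{\pi_1}\cdots x_{\pi_k}
$$
\emph{standard on $Y$} if $\pi_1\cdots\pi_k$ is standard and belongs to $\B_Y(\mu)$, and $n_i=0$ whenever $Y\subset S_i$. Among monomials of the same degree, we say that $s^{\be'}x_{\pi_1}\cdots x_{\pi_k}$ is \emph{greater} than $s^\be x_{\eta_1}\cdots x_{\eta_n}$ if $\be<_\si\be'$, or if $\be=\be'$ and $\eta\prec\pi$.

\begin{theorem}\label{tsmt}
Let $Y$ be a $B$ orbit closure in $X$. Assume either that $X$ satisfies the conditions of Theorem \ref{tclass}, or that $Y$ is multiplicity free. Then, for any choice of the lifts $x_\pi$ of the paths of shapes $\theta_1,\dots,\theta_r$, the following hold.\\
\emph{1)} The monomials standard on $Y$ form a basis of $A/I(Y)$.\\
\emph{2)} In $A/I(Y)$, any other monomial is a linear combination of greater monomials that are standard on $Y$.\\
\emph{3)} In the first case, $\B_{P_\al Y}(\mu)$ is the union of the $\al$ strings of $\B(\mu)$ that meet $\B_Y(\mu)$.\\
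\emph{4)} In the second case, $\pi\in\B_Y(\mu)$ if and only if $\xi_{d(\pi)}$ is non zero on $Y$. For dominant $\la$, the monomials of degree $\la$ standard on $Y$ form a basis of $H^0(Y,\lb_\la)$.
\end{theorem}

\begin{proof}
By Theorem \ref{tclass} or Proposition \ref{pfree}, there is a lifting $x'_\pi$ compatible with $Y$. Then $A/I(Y)$ has as a basis the $s^\be x'_\pi$ with $s^\be\notin I(Y)$ and $\pi\in\B_Y(\mu)$, and all the other $s^\be x'_\pi$ vanish in it.

Expand a monomial $s^\be x_{\eta_1}\cdots x_{\eta_k}$ in the basis of $A$ given by this lifting. By Lemma \ref{ltriang} we get a non zero multiple of $s^\be x'_\eta$ if $\eta$ is standard, and apart from this only elements with greater index. This triangularity persists modulo $I(Y)$, and gives 1) and 2). Statement 3) is Lemma \ref{lstring}, and 4) follows from Proposition \ref{pfree}.
\end{proof}

For $Y=X_I$ we have $\B_Y(\mu)=\B(\mu)$, and we find again the monomials of \cite{CM}. The differences are that the generators lift dual canonical vectors in place of Littelmann's path vectors, and that the order is changed accordingly.

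For the varieties \eqref{elist}, the starting sets for rule 3) are explicit. The crystal of monomials $y^z$, computed in Lemma \ref{lcrystal}, contains $\B(\mu)$ once in any degree $m$ with $\mu\leq_\si m\theta$. A path is standard on the closure of the closed orbit of $G/H$ if and only if none of the variables of its monomial vanishes on that orbit. With the notation of Proposition \ref{pall}, the set $\B_{uZ}(\mu)$ is obtained by applying $u$ to the paths of $\B_Y(\mu)$ of $\ga$ weight $\langle\mu,\ga\rangle$.

Two questions are left open. If $X$ has several closed $B$ orbits in $G/H$ and $Y$ is not multiplicity free, Theorem \ref{tpath} describes the normalization of $Y$, but we do not know whether $A/I(Y)$ itself is free over the polynomial ring in the $s_i\notin I(Y)$. For complete quadrics, the part of degree $\la$ of $A/I(Y)$ equals $H^0(Y,\lb_\la)$ when $\lb_\la$ is sufficiently ample, and we have not proved this equality for every dominant $\la$.

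\end{document}
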